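\documentclass[10pt,twocolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\WP}{\mathcal{W}_{\rm P}}
\newcommand{\WS}{\mathcal{W}_{\rm S}}
\newcommand{\Wb}{\overline{W}}
\newcommand{\ka}{\underline{\kappa}}
\newcommand{\ea}{\underline{e}}
\newcommand{\la}{\underline{\ell}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathcal{P}}

\begin{document}

\title{Optimal Cognitive Access under Primary Retransmissions: Mutual Interference, Power Control, Buffering and Packet Combining}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A secondary user shares a channel with a primary user that retransmits failed packets, and maximizes its throughput under a bound on the harm done to the primary link. Levorato, Mitra and Zorzi proved that it should interfere with the first transmissions of each primary packet, provided that its own receiver is unaffected by the primary signal. This paper removes that hypothesis. Let $\lambda$ and $\lambda_S$ be the fractions of success probability that the two links lose when they transmit together. Under a throughput constraint, every optimal policy occupies the first transmissions if $\lambda+\lambda_S<1$ and the last ones if $\lambda+\lambda_S>1$. Explicit optimal policies are given for all parameters, also under constraints on the failure probability and on the number of transmissions. The dichotomy is then extended to any set of secondary powers and rates and any finite primary buffer: the optimal action moves monotonically away from one neutral action as the retransmission index or the backlog grows. Finally, when the primary receiver combines retransmissions, neither end of the packet need be optimal. For Chase combining in Rayleigh fading, and for incremental redundancy with mean interference no stronger than the mean signal, it is optimal to interfere in a single window of consecutive transmissions.
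\end{abstract}

\section{Introduction}
\label{intro}

When a primary link uses automatic retransmission request (ARQ), a concurrent secondary transmission has two effects. It may destroy the current primary transmission, and it may cause retransmissions that fill otherwise idle slots. Levorato, Mitra and Zorzi \cite{lmz} modeled this reaction as a constrained Markov decision process. Their main result \cite[Theorem~5]{lmz} assumes that the primary signal does not affect decoding at the secondary receiver. The optimal policy then transmits up to some retransmission index, randomizes at that index, and is silent afterwards. For mutual interference they gave no structural theorem. They examined the case of two transmissions per packet, and observed numerically that the optimal policy can move to the last transmissions. They also posed, without solving it, the problem with a constraint on the number of primary transmissions.

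Much of the later work improves the secondary receiver, through interference cancellation across retransmissions \cite{fbic} and chain decoding \cite{chain,chain2}. Several secondary users are considered in \cite{joda}. In \cite{fbic} and \cite{joda} the primary source is backlogged, so there are no idle slots to lose. Tajan, Poulliat and Fijalkow \cite{tajan} study secondary power and rate control against incremental redundancy. Their secondary user observes the information accumulated at the primary receiver, and the policy is computed by value iteration. To our knowledge, the mutual interference case of \cite{lmz} has remained open.

The first contribution of this paper is the solution of that case, for all parameters and for each of the three constraints in \cite{lmz}. Under the throughput constraint, the sign of $1-\lambda-\lambda_S$ decides between the first and the last transmissions. Under the failure probability constraint the boundary is different, and also explicit. Under the constraint on the number of transmissions, the last transmissions are always optimal.

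The second contribution removes the restrictions to on/off access and to a primary source without a queue. For any set of secondary transmission modes and any finite buffer, the optimal policy is monotone in both the retransmission index and the backlog, in a direction that can be read from the constraint. For on/off access, the dichotomy also holds among policies that do not see the backlog.

The third contribution concerns hybrid ARQ with packet combining. Here the theorem of \cite{lmz} fails even without interference at the secondary receiver. Under a monotonicity condition, which we verify in several fading models, a single window of interference takes its place.

Several ingredients are classical. The line $\lambda+\lambda_S=1$ also separates convex from nonconvex stability regions in random access with multipacket reception \cite{naware,kompella}. Obtaining monotone policies from differences of the value function is standard \cite{puterman}, and was done for packet dropping in an ARQ queue in \cite{giov}. Our comparison of finite queues is in the spirit of \cite{miyazawa}. The interchange of adjacent actions comes from least-cost testing \cite{mitten}, and the log-concavity arguments from reliability theory \cite{bmp}.

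Section~\ref{netdes} presents the network, and Section~\ref{opt} reduces the optimization to two variables. Section~\ref{gen} solves the model of \cite{lmz}. Section~\ref{modes} treats power control and buffering, and Section~\ref{harq} treats packet combining. Examples are in Section~\ref{numres}, and the questions left open are in Section~\ref{concl}. The theorems are proved in the appendices.

\section{Network Description}
\label{netdes}

Time is slotted. At the start of each slot a primary packet arrives with probability $\alpha\in(0,1)$. It is admitted if fewer than $B$ packets are stored, counting the one in service. The oldest packet is sent in consecutive slots until it is decoded or has been sent $T\geq2$ times. The model of \cite{lmz} is the case $B=1$.

The secondary source always has data and sends each packet once. It knows whether the primary source is idle and, if not, the index $t\in\{1,\dots,T\}$ of the current transmission. It transmits in every idle slot, since this costs the primary link nothing.

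Channels are independent across slots. A primary transmission fails with probability $\rho$ if the secondary source is silent, and $\rho^*$ otherwise. A secondary transmission fails with probability $\nu$ if the primary source is idle, and $\nu^*$ otherwise. We assume
\[
0<\rho<\rho^*\leq1,\qquad 0\leq\nu\leq\nu^*<1 .
\]
The boundary cases are trivial: if $\rho^*=\rho$ it is optimal always to transmit, and if $\nu^*=1$ it is optimal to use only idle slots. As in \cite{lmz}, let
\[
\lambda=\frac{\rho^*-\rho}{1-\rho},\qquad \lambda_S=\frac{\nu^*-\nu}{1-\nu}.
\]
The hypothesis of \cite[Theorem~5]{lmz} is $\lambda_S=0$.

Let $\WP$ and $\WS$ be the long-run throughputs in packets per slot. We divide $\WS$ by $1-\nu$, so that an idle slot is worth $1$. The basic problem is
\begin{equation}
\label{prob}
\max\ \WS\quad\text{s.t.}\quad \WP\geq\Wb ,
\end{equation}
where $\Wb$ is smaller than the primary throughput without interference. As in \cite{lmz}, policies are stationary and may be randomized. This entails no loss when the state is observed \cite{ross}.

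\section{Markov Chain and Optimization of the Network}
\label{opt}

Let $\pi_0$ be the fraction of idle slots, and $x$ the fraction in which both sources transmit. For any $B$ and any policy,
\[
\WP=(1-\rho)(1-\pi_0-\lambda x),\qquad \WS=\pi_0+(1-\lambda_S)x .
\]
Eliminating $x$ gives
\begin{equation}
\label{cons}
\WS=\eta-(\eta-1)\pi_0-\frac{\eta\,\WP}{1-\rho},\qquad \eta=\frac{1-\lambda_S}{\lambda}.
\end{equation}
Note that $\eta>1$ exactly when $\lambda+\lambda_S<1$. At a fixed primary throughput, the secondary source thus wants few idle slots if $\eta>1$ and many if $\eta<1$.

In the rest of this section and in the next, $B=1$. A policy is a vector $\ka\in[0,1]^T$, where $\kappa_t$ is the probability of transmitting at index $t$. The first $t$ transmissions of a packet all fail with probability
\[
p_t=\prod_{i=1}^t\big(\rho+(\rho^*-\rho)\kappa_i\big),\qquad p_0=1 .
\]
A packet is lost with probability $F=p_T$ and is sent on average $N=\sum_{t=0}^{T-1}p_t$ times. It is followed by $c=(1-\alpha)/\alpha$ idle slots on average. By the renewal-reward theorem,
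\begin{equation}
\label{ren}
\pi_0=\frac{c}{c+N},\qquad \WP=\frac{1-F}{c+N}.
\end{equation}
Substitution in (\ref{cons}) yields
\begin{equation}
\label{WFN}
\WS=\eta-\frac{\psi(F)}{c+N},\quad \psi(F)=(\eta-1)c+\eta\,\frac{1-F}{1-\rho}.
\end{equation}
A policy therefore matters only through $(F,N)$.

For real $s\in[0,T]$, define the \emph{early threshold policy} $\ea_s$ by
\[
\kappa_t=\min\{1,\max\{0,s-t+1\}\},
\]
and let the \emph{late threshold policy} $\la_s$ be the same vector in reverse order. These two policies have the same $F$. Along either family, $F$ increases strictly from $\rho^T$ to $(\rho^*)^T$, $N$ is nondecreasing, and $\WP$ decreases strictly. All three are continuous in $s$.

\begin{lemma}
\label{order}
Given $\ka$, let $s$ be such that $F(\ea_s)=F(\ka)$. Then $N(\la_s)\leq N(\ka)\leq N(\ea_s)$. Equality on the left forces $\ka=\la_s$, and equality on the right forces $\ka=\ea_s$.
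\end{lemma}
\begin{IEEEproof}
Each factor of $p_T$ lies in $[\rho,\rho^*]$, so
\[
\max\{\rho^t,F(\rho^*)^{t-T}\}\leq p_t\leq\min\{(\rho^*)^t,F\rho^{t-T}\}.
\]
For every $t$, the policy $\ea_s$ attains the upper bound and $\la_s$ the lower bound. Sum over $t<T$, and note that $p_1,\dots,p_T$ determine $\ka$.
\end{IEEEproof}

Under mutual interference, more secondary activity can lower $\WS$. The next lemma locates the turning point in the late family. For $1\leq k<T$ let
\[
n_k=\sum_{j=0}^{k-1}(\rho^*)^j,\qquad m_k=(1-\lambda_S)\Big(1+\frac{1}{(\rho^*-\rho)n_k}\Big).
\]
Let $k^*$ be the smallest such $k$ with $m_k\leq\WS(\la_k)$, or $k^*=T$ if there is none.

\begin{lemma}
\label{unimodal}
$\WS(\la_s)$ is strictly increasing on $[0,k^*]$ and nonincreasing on $[k^*,T]$.
\end{lemma}
\begin{IEEEproof}
We have $\WS=(c+(1-\lambda_S)X)/(c+N)$, where $X=\sum_t\kappa_tp_{t-1}$. For $s\in[k,k+1]$ only $\kappa_{T-k}$ varies. With $n_0=0$, both $N$ and $X$ are affine in $s$, with slopes
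\[
\rho^{T-k-1}(\rho^*-\rho)n_k\quad\text{and}\quad\rho^{T-k-1}\big(1+(\rho^*-\rho)n_k\big).
\]
Hence $\WS$ increases on $[0,1]$. For $k\geq1$, it moves monotonically from $\WS(\la_k)$ toward $m_k$ without crossing it. Since $m_k$ is strictly decreasing, $m_k\leq\WS(\la_k)$ implies $m_{k+1}<\WS(\la_{k+1})$.
\end{IEEEproof}

\section{Optimal Transmission Strategy under Mutual Interference}
\label{gen}

\subsection{Structure of the Optimal Policy}

Let $s_e$ and $s_\ell$ be the largest values of $s\in[0,T]$ for which $\ea_s$ and $\la_s$, respectively, are feasible in (\ref{prob}).

\begin{theorem}
\label{main}
Let $B=1$.
\begin{enumerate}
\item If $\lambda+\lambda_S<1$, then $\ea_{s_e}$ is the unique solution of (\ref{prob}).
\item If $\lambda+\lambda_S>1$, every solution is a late threshold policy, and $\la_{\min\{k^*,s_\ell\}}$ is a solution.
\item If $\lambda+\lambda_S=1$, the solutions are the policies with $\WP=\max\{\Wb,\WP(\ea_T)\}$.
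\end{enumerate}
\end{theorem}

The proofs for this section are in Appendix~\ref{appA}. Setting $\lambda_S=0$ recovers \cite[Theorem~5]{lmz}. The choice between the two families does not depend on $\alpha$, $T$ or $\Wb$. Since $F$ and $N$ are affine in $s$ between consecutive integers, $s_e$ and $s_\ell$ are found by locating the right interval and solving one linear equation.

The theorem also shows when channel sensing alone is enough. A policy that uses one probability in $(0,1)$ for all busy slots, called horizontal flooding in \cite{lmz}, can be optimal only on the line $\lambda+\lambda_S=1$. On that line some constant policy is always optimal.

\subsection{Constraint on the Average Failure Probability}

Replace the constraint in (\ref{prob}) by $F\leq\overline F$, where without loss of generality $\rho^T\leq\overline F\leq(\rho^*)^T$. Define $s_F$ by $F(\ea_{s_F})=\overline F$.

\begin{theorem}
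\label{fail}
If $\psi(\overline F)>0$, then $\ea_{s_F}$ is the unique optimal policy. If $\psi(\overline F)<0$, every optimal policy is a late threshold policy, and $\la_{\min\{k^*,s_F\}}$ is optimal. If $\psi(\overline F)=0$, the optimal policies are those with $F=\overline F$.
\end{theorem}

The condition $\psi(\overline F)>0$ reads
\[
\lambda+\lambda_S<1+\frac{\alpha(1-\lambda_S)(1-\overline F)}{(1-\alpha)(1-\rho)} .
\]
Early interference is thus optimal on a larger set of channels than in Theorem~\ref{main}, and this set grows with the primary load.

\subsection{Constraint on the Average Number of Transmissions}

Now impose $N\leq\overline N$, with $\overline N\geq N(\la_0)$. Let $s_N$ be the largest $s$ for which $\la_s$ is feasible.

\begin{theorem}
\label{delay}
For all parameters, every optimal policy is a late threshold policy, and $\la_{\min\{k^*,s_N\}}$ is optimal.
\end{theorem}

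It was suggested in \cite{lmz} that this might occur for some parameters. In fact it occurs for all of them.

Several constraints can also be imposed together. By Lemma~\ref{order}, any attainable pair $(F,N)$ is obtained by choosing at random, once per packet, between $\ea_s$ and $\la_s$ for a single $s$. Such a mixture is therefore optimal under any feasible combination of the three constraints.

\section{Optimal Transmission Strategy with Power Control and Buffering}
\label{modes}

Let $B\geq1$ be arbitrary, and let the secondary source choose from any set of \emph{modes} in each busy slot. A mode may specify a power, a rate, or which of several coordinated secondary links is active. It determines a primary success probability $q$ and a mean secondary reward in $[0,1]$. We assume that these pairs form a compact set with $0<q<1$.

Let $g(q)$ be the largest reward attainable by randomization at success probability $q$. Then $g$ is concave and continuous on an interval $[q_{\min},q_{\max}]\subset(0,1)$. On/off access with $\rho^*<1$ is the affine case
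\begin{equation}
\label{onoff}
q=(1-\rho)(1-\lambda\kappa),\qquad g=(1-\lambda_S)\kappa .
\end{equation}

\subsection{Structure of the Optimal Policy}

Suppose that the secondary source observes the number $b\in\{1,\dots,B\}$ of stored packets. A policy is then a table $q(b,t)$, in which a larger entry means less interference. Let $W(q)$ be the primary throughput when all entries equal $q$, and assume $\Wb<W(q_{\max})$. Define
\[
\mu^\circ=\min_q\frac{1-g(q)}{q}\geq0 .
\]
This is the least secondary reward that must be given up, relative to an idle slot, per delivered primary packet. We call the minimizers \emph{neutral}. They form an interval $[q^-,q^+]$, which is a point if $g$ is strictly concave.

\begin{theorem}
\label{mono}
Consider problem (\ref{prob}) with any $B$ and any $g$.
\begin{enumerate}
\item If $\Wb>W(q^+)$, every optimal policy satisfies
\[
q^+\leq q(b,t)\leq q(b,t+1),\quad q(b,t)\leq q(b+1,t)
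\]
for all $t<T$ and all $b$ for which the entries exist.
\item If $\Wb<W(q^-)$ and $\mu^\circ>0$, every optimal policy satisfies, in the same range,
\[
q^-\geq q(b,t)\geq q(b,t+1),\quad q(b,t)\geq q(b+1,t).
\]
\item In all other cases a constant neutral policy is optimal.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{appB}. Under a tight constraint, the secondary source backs off as the packet ages and as the queue grows. Under a loose constraint it does the opposite. With power control, both behaviors can occur on the same channel. With on/off access and $\lambda+\lambda_S\neq1$, the neutral mode is an endpoint, so only one of them remains.

\begin{corollary}
\label{cor}
Consider on/off access with $\rho^*<1$ and any $B$. If $\lambda+\lambda_S<1$, every optimal policy is an early threshold policy at each backlog $b$, and $\kappa(b+1,t)\leq\kappa(b,t)$ for $t<T$. If $\lambda+\lambda_S>1$, it is a late threshold policy at each $b$, and $\kappa(b+1,t)\geq\kappa(b,t)$ for $t<T$.
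\end{corollary}

\subsection{Unobserved Backlog}

As noted in \cite{lmz}, the backlog may be hidden from the secondary source. The dichotomy persists among policies that use only the retransmission index.

\begin{theorem}
\label{blind}
Consider on/off access with $\rho^*<1$ and any $B$, and let $\ka\in[0,1]^T$ be used at every backlog. If $\lambda+\lambda_S\leq1$, some $\ea_s$ has the same $\WP$ as $\ka$ and no smaller $\WS$. If $\lambda+\lambda_S\geq1$, the same is true of some $\la_s$.
\end{theorem}

The proof is in Appendix~\ref{appC}.

\section{Optimal Transmission Strategy under Packet Combining}
\label{harq}

Let $B=1$, and let there be $K$ modes $a\in\{0,\dots,K-1\}$ with distinct rewards $r_a$. Decoding of a primary packet may now depend on all its transmissions so far, but not on their order. Let $f(\nn)$ be the probability that the packet is still undecoded after $n_a$ transmissions under each mode $a$, with $f(\mathbf 0)=1$. Write $\mathbf 1_a$ for the $a$-th unit vector. Then
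\[
d_a(\nn)=f(\nn)-f(\nn+\mathbf 1_a)
\]
is the probability that the packet is first decoded at the next transmission, if that transmission meets mode $a$.

While a packet is in service, the secondary source learns only that it has not been decoded. A policy is therefore a distribution over \emph{words} $u=u_1\cdots u_T$ of modes, with one word drawn for each packet. If $\nn_t$ counts the modes in $u_1\cdots u_t$, then
\[
F=f(\nn_T),\quad N=\sum_{t=1}^Tf(\nn_{t-1}),\quad Z=\sum_{t=1}^Tr_{u_t}f(\nn_{t-1}).
\]
After averaging these three quantities over $u$, (\ref{ren}) holds and $\WS=(c+Z)/(c+N)$.

We call the link \emph{regular} if, on the set $\sum_an_a<T$, every $d_a$ is positive and every ratio $d_a/d_{a'}$ is either nondecreasing in all coordinates of $\nn$ or nonincreasing in all of them. For on/off access, mode $0$ is silence, $r_0=0<r_1$, and $d_1\leq d_0$. The constant $\lambda$ is then replaced by
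\[
\lambda(\nn)=1-d_1(\nn)/d_0(\nn).
\]

\begin{theorem}
\label{window}
On a regular link, every policy can be replaced by one with the same $F$, $N$ and $\WP$, and no smaller $\WS$, that uses at most three words. Each of these words changes mode at most $(K-1)(K+2)/2$ times, whatever the value of $T$. For on/off access the words can be taken of the following forms, with $i,j,k\geq0$:
\begin{enumerate}
\item $0^i1^j0^k$ if $\lambda(\nn)$ is nonincreasing;
\item $1^i0^j1^k$ if $\lambda(\nn)$ is nondecreasing.
\end{enumerate}
Problem (\ref{prob}) has a solution that uses at most two such words.
\end{theorem}

The proof is in Appendix~\ref{appD}. Since $F$, $N$ and $\WP$ are all preserved, the theorem applies under any combination of the three constraints. Plain ARQ, where $\lambda(\nn)$ is constant, is the common boundary of the two on/off cases.

Regularity holds in standard fading models. Let the primary signal-to-noise ratio $\gamma$ be exponential with mean $\bar\gamma$. Let mode $a$ produce an independent interference-to-noise ratio $J_a\geq0$, with $J_0=0$. Both are drawn anew in every slot. Put $\Gamma_a=\gamma/(1+J_a)$. A transmission contributes $I_a=\Gamma_a$ under Chase combining, and $I_a=\log(1+\Gamma_a)$ under incremental redundancy. The packet is decoded once the sum of the contributions reaches a threshold $R>0$ \cite{caire}.

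\begin{theorem}
\label{fading}
The link is regular in each of the following cases, and for on/off access $\lambda(\nn)$ is nonincreasing:
\begin{enumerate}
\item either type of combining, any $K$, and constant $J_a$;
\item incremental redundancy, any $K$, and exponential $J_a$ with $\E J_a\leq\bar\gamma$ for $a\geq1$;
\item Chase combining, on/off access, and $J_1$ with any distribution.
\end{enumerate}
Suppose instead that there is no combining, so that decoding requires $\Gamma_a\geq R$ in a single slot, and that $\bar\gamma$ is drawn independently for each packet and is not observed. Then the on/off link is regular and $\lambda(\nn)$ is nondecreasing.
\end{theorem}

The proof is in Appendix~\ref{appE}. With combining, past failures bring the packet closer to being decoded, and the secondary source transmits in one window. With unobserved shadowing, past failures indicate a weak link, and the secondary source is silent in one window.

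\section{Numerical Results}
\label{numres}

\subsection{Mutual Interference}

Take the parameters of the mutual interference experiment in \cite{lmz}: $T=4$, $\alpha=0.5$, $\rho=0.2$, $\lambda=0.6$, and a throughput loss of at most $5\%$. Theorem~\ref{main} gives the following policies, with values rounded.
\begin{center}
\begin{tabular}{c|c}
$\lambda_S$ & optimal $\ka$\\ \hline
$0$ to $0.4$ & $(0.196,\,0,\,0,\,0)$\\
$0.4$ to $0.8005$ & $(0,\,0.222,\,1,\,1)$\\
$0.8005$ to $0.8556$ & $(0,\,0,\,1,\,1)$\\
$0.8556$ to $1$ & $(0,\,0,\,0,\,1)$
\end{tabular}
\end{center}
The policy jumps between the two families at $\lambda_S=1-\lambda$. In the last two rows the constraint is slack.

\subsection{An Interior Window}

Consider Chase combining with $T=3$, $\alpha=1/2$, $\bar\gamma=1$, $J_1=1$ and $R=\ln2$. Let $r_1=1$, which is the hypothesis of \cite{lmz}. Here $f(j,0)$ and $f(0,j)$ are the probabilities that Poisson variables with means $\ln2$ and $2\ln2$, respectively, are at least $j$. Partial fractions give $f(i+1,j+1)=2f(i+1,j)-f(i,j+1)$. The eight words perform as follows.
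\begin{center}
\begin{tabular}{c|ccc}
$u$ & $\WP$ & $\WS$ & $\WS+7\WP$\\ \hline
000 & 0.3643 & 0.3769 & 2.927\\
001 & 0.3554 & 0.4347 & 2.923\\
010 & 0.3430 & 0.5455 & 2.946\\
100 & 0.3144 & 0.6667 & 2.867\\
011 & 0.3285 & 0.6364 & 2.936\\
101 & 0.3011 & 0.7500 & 2.858\\
110 & 0.2865 & 0.8721 & 2.877\\
111 & 0.2654 & 1.0000 & 2.858
\end{tabular}
\end{center}
The throughput pair of a mixture is a convex combination of the pairs of its words. Hence $010$ is the unique solution of (\ref{prob}) for $\Wb=\WP(010)$. The two changes of mode allowed by Theorem~\ref{window} are therefore needed.

\subsection{Three Interference Levels}

The window structure might suggest that, with more power levels, the interference should first rise and then fall. This is false in general.

Let $T=3$. Take modes $\mathsf L,\mathsf M,\mathsf H$ of low, medium and high interference, with rewards $0$, $0.27$, $0.28$. Mode $a$ contributes $\xi_a$ plus a unit exponential variable, where $(\xi_{\mathsf L},\xi_{\mathsf M},\xi_{\mathsf H})=(\xi+2,\xi,\xi-1)$ and $\xi$ is large. Let $R=3\xi+1$ and require $F=0$. The link is regular by the first paragraph of Appendix~\ref{appE}.

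The feasible words are those that contain $\mathsf L$ and do not contain $\mathsf H$ twice. Put $c_a=0.3-r_a$ and $C=0.3N-Z$. As $\xi\to\infty$, $C\to\sum_tc_{u_t}$, so for large $\xi$ a feasible minimizer of $C$ is a permutation of $\mathsf{LMH}$. For such a word,
\[
C=0.35-c_{u_3}(1+\xi_{u_3})e^{-\xi_{u_3}}-c_{u_2}e^{-\xi_{u_2}-\xi_{u_3}} .
\]
The values of $c_ae^{\xi-\xi_a}$ for $\mathsf H,\mathsf L,\mathsf M$ are $0.02e>0.3e^{-2}>0.03$. For large $\xi$ the unique minimizer is thus $\mathsf{MLH}$.

Choose $\alpha$ so that $0.7c=C(\mathsf{MLH})$. Since $\WS-0.3=(0.7c-C)/(c+N)$, the word $\mathsf{MLH}$ is the unique optimal policy. Its interference first falls and then rises.

\section{Conclusions}
\label{concl}

The model of \cite{lmz} has a threshold solution for all channel parameters and each of its three constraints, with an explicit rule that selects the first or the last transmissions. Under the throughput constraint, the monotone structure extends to arbitrary transmission modes and finite buffers. Under packet combining it gives way to a window.

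Some cases beyond that model remain open. Theorem~\ref{fading} does not cover incremental redundancy with fading interference that is stronger on average than the signal, nor Chase combining with fading interference and more than two modes. We do not know whether the bound in Theorem~\ref{window} is tight for $K\geq3$. Theorem~\ref{blind} does not cover policies that infer the hidden backlog from the past.

\appendices

\section{Proof of Theorems~\ref{main}, \ref{fail} and~\ref{delay}}
\label{appA}

Optimal policies exist by compactness.

\begin{IEEEproof}[Proof of Theorem~\ref{main}]
Both $F$ and $N$ are nondecreasing in each $\kappa_t$. Hence $\WP(\ea_T)\leq\WP(\ka)\leq\WP(\ea_0)$ for every $\ka$. Also, by (\ref{ren}), $\pi_0=c\WP/(1-F)$ whenever $F<1$.

Let $\eta>1$, and let $\ka$ not be an early threshold policy. Then $F(\ka)<1$. For $s$ as in Lemma~\ref{order} we have $N(\ea_s)>N(\ka)$, so $\WP(\ea_s)<\WP(\ka)$. By continuity, $\WP(\ea_{s'})=\WP(\ka)$ for some $s'<s$. The policy $\ea_{s'}$ has a smaller $F$ than $\ka$, and hence a smaller $\pi_0$. By (\ref{cons}) it has a strictly larger $\WS$. Along the early family, $\pi_0$ is nonincreasing and $\WP$ is strictly decreasing, so $\WS$ is strictly increasing. This proves part 1.

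Let $\eta<1$, and let $\ka$ not be a late threshold policy. Now $\WP(\la_s)>\WP(\ka)>0$, so $\WP(\la_{s'})=\WP(\ka)$ for some $s'>s$. The policy $\la_{s'}$ has a larger $F$, hence a larger $\pi_0$, and by (\ref{cons}) a strictly larger $\WS$. Lemma~\ref{unimodal} completes part 2.

If $\eta=1$, then (\ref{cons}) reads $\WS=1-\WP/(1-\rho)$, which gives part 3.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{fail}]
We use (\ref{WFN}) and the fact that $\psi$ is strictly decreasing. Every feasible policy has $\psi(F)\geq\psi(\overline F)$ and, by Lemma~\ref{order}, $N\leq N(\ea_{s_F})$.

If $\psi(\overline F)>0$, it follows that $\WS\leq\WS(\ea_{s_F})$. Equality requires $F=\overline F$ and $N=N(\ea_{s_F})$, that is, $\ka=\ea_{s_F}$. If $\psi(\overline F)=0$, then $\WS\leq\eta$, with equality exactly when $F=\overline F$.

If $\psi(\overline F)<0$, the optimal value exceeds $\eta$, so an optimal policy has $\psi(F)<0$. It must then minimize $N$ for its value of $F$. By Lemma~\ref{order} it is a late threshold policy, and Lemma~\ref{unimodal} applies.
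\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{delay}]
If $\ka$ is not a late threshold policy, then $N(\la_s)<N(\ka)\leq N(\la_T)$ for $s$ as in Lemma~\ref{order}. So some $\la_{s'}$ with $s'>s$ has the same $N$ and a larger $F$. By (\ref{WFN}) it has a larger $\WS$. Lemma~\ref{unimodal} completes the proof.
\end{IEEEproof}

\section{Proof of Theorem~\ref{mono} and Corollary~\ref{cor}}
\label{appB}

The states are the idle state $0$ and the pairs $(b,t)$, recorded after the arrival in each slot. Every policy gives an irreducible chain, because $0<q<1$, $0<\alpha<1$ and $T\geq2$. Since $g(q)+\mu^\circ q\leq1$, every policy satisfies
\begin{equation}
\label{line}
\WS+\mu^\circ\WP\leq1,
\end{equation}
with equality exactly when all its entries are neutral. Moreover $\WP<\alpha$, because each packet is lost with positive probability.

\begin{lemma}
\label{price}
For every real $\mu\neq\mu^\circ$ there are prices $\theta(b,t)$ with the following properties. A policy maximizes $\WS+\mu\WP$ if and only if each $q(b,t)$ maximizes $g(q)+\theta(b,t)q$. If $\mu>\mu^\circ$, then for $t<T$,
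\[
\mu^\circ<\theta(b,t)<\theta(b,t+1),\qquad \theta(b,t)<\theta(b+1,t).
\]
If $\mu<\mu^\circ$, all these inequalities are reversed.
\end{lemma}
\begin{IEEEproof}
The state space is finite, the action set is compact, rewards and transition probabilities are continuous in the action, and all policies are irreducible. Hence the average-reward optimality equation has a solution $(w,V)$, where $w=\max(\WS+\mu\WP)$ \cite[Sec.~8.4]{puterman}. By irreducibility, a policy is optimal exactly when it attains the maximum in that equation in every state.

Define the values just before an arrival by
\begin{align*}
U(b,t)&=(1-\alpha)V(b,t)+\alpha V(\min\{b+1,B\},t),\\
U_0&=(1-\alpha)V(0)+\alpha V(1,1),
\end{align*}
and put $U_b=U(b,1)$ for $b\geq1$. Let $\Delta(b,t)=U(b,t)-U_{b-1}$ for $t\leq T$, and $\Delta(b,T+1)=0$. With
\[
\Phi(x)=\max_q\{g(q)+\mu q+(1-q)x\},
\]
the optimality equation is
\begin{align*}
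V(0)&=U_0+1-w,\\
V(b,t)&=U_{b-1}+\Phi(\Delta(b,t+1))-w .
\end{align*}
The first claim thus holds with $\theta(b,t)=\mu-\Delta(b,t+1)$.

Let $\delta=\mu-\mu^\circ$, and let $\varepsilon$ be its sign. Put $D=\varepsilon\Delta$ and $\Psi(x)=\varepsilon(\Phi(\varepsilon x)-w)$. Since $[q_{\min},q_{\max}]\subset(0,1)$,
\begin{equation}
\label{slope}
0<\Psi(x)-\Psi(x')<x-x'\qquad\text{for }x>x'.
\end{equation}
Substituting $V$ in the definition of $U$ gives, for $t\leq T$ and $b<B$,
\begin{align}
D(B,t)&=\Psi(D(B,t+1)),\label{top}\\
D(b,t)&=\alpha D(b,1)+\alpha\Psi(D(b+1,t+1))\nonumber\\
&\quad+(1-\alpha)\Psi(D(b,t+1)),\label{rec}\\
\Phi(\Delta(1,2))&=1+(w-1)/\alpha .\label{bottom}
\end{align}

\emph{Step 1: $\Psi(0)>0$.} The quantity $\max_q\{g(q)+\mu q\}=\Phi(0)$ is strictly increasing in $\mu$ and equals $1$ at $\mu^\circ$. If $\delta>0$, a busy slot earns at most $\Phi(0)$ and an idle slot earns $1<\Phi(0)$. Idle slots have positive frequency, so $w<\Phi(0)$. If $\delta<0$, a constant policy earns $\Phi(0)$ in busy slots and $1>\Phi(0)$ in idle slots, so $w>\Phi(0)$.

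\emph{Step 2: $D(b,t)>0$ for $t\leq T$.} For $b=B$, use (\ref{top}) and backward induction on $t$. Suppose that the claim holds at level $b+1$, and that $x=\min_{t\leq T}D(b,t)\leq0$. By (\ref{slope}), $\Psi(D(b,t+1))\geq\Psi(0)+x$ for all $t\leq T$. At the minimizing $t$, (\ref{rec}) gives
\[
x\geq\alpha x+\alpha\Psi(0)+(1-\alpha)(\Psi(0)+x)>x,
\]
a contradiction.

\emph{Step 3: $D(b,t)>D(b,t+1)$ for $t\leq T$.} For $t=T$ this is Step 2. For smaller $t$, subtract (\ref{top}) or (\ref{rec}) at $t+1$ from the same equation at $t$. The term $\alpha D(b,1)$ cancels, and backward induction on $t$, for all levels at once, gives the claim.

\emph{Step 4: $H(b,t):=D(b,t)-D(b+1,t)>0$ for $t\leq T$.} Write
\[
Q(b,t)=\Psi(D(b,t+1))-\Psi(D(b+1,t+1)).
\]
Then $Q(b,T)=0$, and for $t<T$ the quantity $Q(b,t)$ has the sign of $H(b,t+1)$. By (\ref{top}) and (\ref{rec}),
\[
H(B-1,t)=\alpha D(B-1,1)+(1-\alpha)Q(B-1,t),
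\]
which is positive by Step 2 and backward induction on $t$. For $b\leq B-2$,
\begin{equation}
\label{Hrec}
H(b,t)=\alpha H(b,1)+\alpha Q(b+1,t)+(1-\alpha)Q(b,t).
\end{equation}
Assume the claim at level $b+1$. Then $Q(b+1,t)\geq0$ for all $t$, and $Q(b+1,1)>0$. If $x=\min_{t\leq T}H(b,t)$ were negative, (\ref{slope}) would give $Q(b,t)>x$ for all $t$, and (\ref{Hrec}) would give $x>x$. So $H(b,\cdot)\geq0$. Now (\ref{Hrec}) yields first $H(b,1)>0$, and then $H(b,t)\geq\alpha H(b,1)>0$.

\emph{Step 5: $D(1,2)<|\delta|$.} If $\delta>0$, then (\ref{line}) and $\WP<\alpha$ give $w<1+\alpha\delta$. If $\delta<0$, a constant neutral policy gives $w\geq1+\delta W(q^-)>1+\alpha\delta$. Since $\Phi(\delta)=1+\delta$, in both cases (\ref{bottom}) gives $\varepsilon\Phi(\Delta(1,2))<\varepsilon\Phi(\delta)$. The claim follows because $\Phi$ is increasing.

By Steps 3--5, $0\leq D(b,t+1)\leq D(1,2)<|\delta|$. Together with Steps 3 and 4, this gives the stated inequalities for $\theta(b,t)=\mu-\varepsilon D(b,t+1)$.
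\end{IEEEproof}

We record one consequence. Apply Lemma~\ref{price} to $g\equiv1$ on an interval $[q',q'']$, so that $\mu^\circ=0$, and take $\mu=\pm1$. All prices have the sign of $\mu$, so the optimal policy is constant at an endpoint. Hence every policy with entries in $[q',q'']$ satisfies
\begin{equation}
\label{sandwich}
W(q')\leq\WP\leq W(q'').
\end{equation}

\begin{IEEEproof}[Proof of Theorem~\ref{mono}]
Use as variables the stationary probabilities $\pi(b,t)$ and $\pi_0$, and the products $\pi(b,t)q(b,t)$. The balance equations and $\WP$ are linear in them, and $\WS$ is concave. The constant policy $q_{\max}$ is strictly feasible. Hence there is a multiplier $\mu\geq0$ such that every optimal policy maximizes $\WS+\mu\WP$ and satisfies $\mu(\WP-\Wb)=0$.

Fix an optimal policy and let $\delta=\mu-\mu^\circ$. Comparison with a constant neutral policy $q$, together with (\ref{line}), gives
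\[
1+\delta W(q)\leq\WS+\mu\WP\leq1+\delta\WP .
\]
Thus $\delta(\WP-W(q))\geq0$ for all $q\in[q^-,q^+]$. If $\delta=0$, the policy is neutral in every state, and (\ref{sandwich}) gives $W(q^-)\leq\WP\leq W(q^+)$.

In case 1 we have $\WP>W(q^+)$, so $\delta>0$. In case 2, either $\mu=0$, or $\WP=\Wb<W(q^-)$. Both alternatives give $\delta<0$.

Now let $q$ and $q'$ maximize $g(q)+\theta q$ at prices $\theta<\theta'$, respectively. Adding the two optimality inequalities gives $q\leq q'$. The maximizers at price $\mu^\circ$ are the points of $[q^-,q^+]$. Lemma~\ref{price} therefore gives parts 1 and 2.

For part 3, (\ref{line}) bounds the optimal value by $1-\mu^\circ\Wb$. If $W(q^-)\leq\Wb\leq W(q^+)$, a constant neutral policy with $W(q)=\Wb$ exists by continuity and attains this bound. Otherwise $\mu^\circ=0$ and $\Wb<W(q^-)$, and the constant policy $q^-$ attains it.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor}]
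By (\ref{onoff}), the derivative of $(1-g)/q$ with respect to $\kappa$ has the sign of $\lambda+\lambda_S-1$.

If $\lambda+\lambda_S>1$, the only neutral mode is silence and $\mu^\circ>0$, so case 2 applies. If $\lambda+\lambda_S<1$, the only neutral mode is $\kappa=1$. Then either case 1 applies, or $\Wb\leq W(q_{\min})$. In the latter event, (\ref{line}) and (\ref{sandwich}) show that $\kappa\equiv1$ is the only optimal policy.

In cases 1 and 2 the prices are strictly monotone in $t$. Since $g$ is affine, $g(q)+\theta q$ has an interior maximizer at only one price. Each backlog therefore has at most one randomized index.
\end{IEEEproof}

\section{Proof of Theorem~\ref{blind}}
\label{appC}

\begin{IEEEproof}
Service times are independent copies of a variable $\tau$ with $\Prob\{\tau>t\}=p_t$ for $t<T$. Let a cycle end at each departure that empties the buffer, and let $M$ be the mean number of packets served in a cycle. By Wald's identity and the renewal-reward theorem,
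\begin{equation}
\label{renM}
\pi_0=\frac{c}{c+NM},\qquad \WP=\frac{1-F}{N+c/M}.
\end{equation}

Write $\ka'\succeq\ka$ if $\sum_{t=1}^jp'_t\geq\sum_{t=1}^jp_t$ for all $j<T$. We first show that this implies $M'\geq M$.

Let $v_j$ be the mean number of departures per cycle that leave $j$ packets behind. Put $y_m=\sum_{j=1}^mv_j$, with $y_m=0$ for $m\leq0$, so that $M=1+y_{B-1}$. Let $A$ and $A_0$ count the arrivals in $\tau$ and $\tau-1$ slots. A departure leaving $i$ packets is followed by one leaving $\min\{i+A,B\}-1$ if $i\geq1$, and $\min\{1+A_0,B\}-1$ if $i=0$. Balancing the crossings between levels $j-1$ and $j$, and adding $v_j\Prob\{A\geq1\}$ to both sides, gives for $1\leq j<B$
\[
v_j=\Prob\{A_0\geq j\}+\sum_{i=1}^jv_i\Prob\{A\geq j-i+1\}.
\]
Let $Y_t$ be binomial with parameters $t$ and $\alpha$. Conditioning on the slot of arrival number $k+1$ gives
\begin{align*}
\Prob\{A\geq k+1\}&=\alpha\textstyle\sum_{t=0}^{T-1}p_t\Prob\{Y_t=k\},\\
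\Prob\{A_0\geq k+1\}&=\alpha\textstyle\sum_{t=1}^{T-1}p_t\Prob\{Y_{t-1}=k\}.
\end{align*}
Summing the balance equations over $j\leq m$, we obtain
\[
y_m=\alpha y_m+\alpha\sum_{t=1}^{T-1}p_t\big(\Prob\{Y_{t-1}<m\}+\E\,y_{m-Y_t}\big).
\]
The coefficient of $p_t$ is nonnegative and nonincreasing in $t$. By summation by parts, replacing $p$ by $p'$ cannot decrease the right side. If $y'_j\geq y_j$ for all $j<m$, subtracting from the equation for $y'_m$ therefore gives
\[
y'_m-y_m\geq\Prob\{A'\geq1\}\,(y'_m-y_m).
\]
Since $\Prob\{A'\geq1\}<1$, we get $y'_m\geq y_m$. By induction, $M'\geq M$. In particular, $\pi_0$ is nonincreasing in $s$ along both threshold families.

Now fix $\ka$. By Lemma~\ref{order} and continuity, some $\ea_s$ has the same $N$ and no larger $F$. The ratio $p_t(\ea_s)/p_t(\ka)$ starts at $1$, and is first nondecreasing and then nonincreasing. So $p_t(\ea_s)-p_t(\ka)$ is first nonnegative and then nonpositive. Its sum over $t<T$ is zero, whence $\ea_s\succeq\ka$. By (\ref{renM}), $\ea_s$ has no smaller $\WP$ and no larger $\pi_0$ than $\ka$.

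By (\ref{sandwich}), $\WP(\ea_T)\leq\WP(\ka)$. We may therefore increase $s$ until $\WP(\ea_s)=\WP(\ka)$, and this does not increase $\pi_0$. If $\eta\geq1$, (\ref{cons}) proves the first claim.

Likewise, some $\la_s$ has the same $N$ and no smaller $F$, and $\ka\succeq\la_s$. It has no larger $\WP$ and no smaller $\pi_0$ than $\ka$. Decrease $s$ until the primary throughputs agree, which is possible by (\ref{sandwich}). If $\eta\leq1$, (\ref{cons}) proves the second claim.
\end{IEEEproof}

\section{Proof of Theorem~\ref{window}}
\label{appD}

\begin{IEEEproof}
Take the convex hull of the triples $(F,N,Z)$ of all words, and add the ray in the direction $(0,0,-1)$. The resulting polyhedron is the convex hull of its vertices plus that ray. Every policy can thus be replaced by a mixture of vertex words with the same $F$ and $N$ and no smaller $Z$.

Maximizing $Z$ over such mixtures, with $F$ and $N$ fixed, is a linear program with three equality constraints. So three words suffice. For (\ref{prob}), the throughput pairs of these mixtures fill the convex hull of the pairs of the vertex words. This polygon has an optimal point on its boundary, so two words suffice.

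It remains to describe a vertex word $u$. It maximizes $Z-wN-\mu F$ for all $(w,\mu)$ in a nonempty open set. Define the indices
\[
\iota_a(\nn)=\frac{r_a-w}{d_a(\nn)} .
\]
Since the rewards are distinct, two indices at the same $\nn$ coincide for only finitely many $w$. Choose $(w,\mu)$ so that there are no ties.

Suppose that $u_t=a\neq a'=u_{t+1}$, and let $\nn=\nn_{t-1}$. Exchanging the two letters changes no count vector except $\nn_t$. It lowers the objective by
\[
(r_a-w)d_{a'}(\nn)-(r_{a'}-w)d_a(\nn).
\]
This amount must be nonnegative, so
\begin{equation}
\label{swap}
\iota_{u_t}(\nn_{t-1})>\iota_{u_{t+1}}(\nn_{t-1})\quad\text{whenever }u_t\neq u_{t+1}.
\end{equation}

The sign of $\iota_a-\iota_{a'}$ is that of $(r_a-w)-(r_{a'}-w)d_a/d_{a'}$. By regularity, it changes at most once along $\nn_0,\dots,\nn_{T-1}$. Let $\varrho_t\in\{0,\dots,K-1\}$ be the number of modes whose index at $\nn_{t-1}$ exceeds that of $u_t$. In passing from $t$ to $t+1$, a change of mode raises this rank by at least one, by (\ref{swap}). Each reversal of a pair of indices lowers it by at most one. There are at most $\binom K2$ reversals in all, so the number of changes is at most
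\[
\varrho_T-\varrho_1+\binom K2\leq\frac{(K-1)(K+2)}{2}.
\]

For on/off access, $\iota_1-\iota_0$ has the sign of $r_1-w\lambda(\nn)$. By (\ref{swap}), this is positive at every change from $1$ to $0$, and negative at every change from $0$ to $1$. If $w\leq0$ it is always positive, so $u=1^j0^k$, which has both stated forms.

Let $w>0$. If $\lambda(\nn)$ is nonincreasing, a change from $0$ to $1$ cannot follow a change from $1$ to $0$, so $u=0^i1^j0^k$. If $\lambda(\nn)$ is nondecreasing, the opposite order is excluded, so $u=1^i0^j1^k$.
\end{IEEEproof}

\section{Proof of Theorem~\ref{fading}}
\label{appE}

We use two standard facts. First, multiplying the weights of an average by a nonnegative nondecreasing function cannot lower the average of a nondecreasing function, and multiplying by a nonincreasing one cannot raise it. This is Chebyshev's association inequality. Second, marginals of log-concave functions, and hence their convolutions, are log-concave \cite{prekopa}.

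\begin{IEEEproof}
Let $G_a(x)=\Prob\{I_a>x\}$. Suppose that each $I_a$ has a log-concave density $\varphi_a$, and that $G_a/G_{a'}$ is nonincreasing. For $\nn\neq\mathbf0$, the accumulated contribution has a log-concave density $h_\nn$, and
\[
d_a(\nn)=\int_0^Rh_\nn(x)G_a(R-x)\,dx .
\]
Thus $d_a/d_{a'}$ is the average of the nondecreasing function $G_a(R-x)/G_{a'}(R-x)$ with weights $h_\nn(x)G_{a'}(R-x)$. One more transmission, under any mode $a''$, multiplies the weights by
\[
\int_0^\infty\varphi_{a''}(z)\frac{h_\nn(x-z)}{h_\nn(x)}\,dz ,
\]
which is nondecreasing in $x$ by log-concavity. So $d_a/d_{a'}$ cannot decrease. For $\nn=\mathbf0$ all the weight is at $x=0$, where the averaged function is smallest, and the conclusion is the same.

In all cases of the theorem the densities are positive on $(0,\infty)$, so every $d_a$ is positive.

\emph{Case 1.} Each $\Gamma_a$ is exponential, so the tail ratios are monotone, and $G_1/G_0$ is nonincreasing. The exponential density is log-concave. So is the density of $\log(1+\Gamma_a)$, which is proportional to $\exp(y-e^y/\E\Gamma_a)$ on $y>0$.

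\emph{Case 2.} With $\beta=\E J_a$,
\[
\Prob\{\Gamma_a>x\}=\frac{e^{-x/\bar\gamma}}{1+\beta x/\bar\gamma}.
\]
The tail ratios are again monotone, in the same direction. For $\beta>0$ put $v=\beta e^y/\bar\gamma$ and $\omega=1-\beta/\bar\gamma\geq0$. Up to an additive constant,
\[
\log\varphi_a(y)=y-\frac v\beta+\log(\omega+\beta+v)-2\log(\omega+v).
\]
Its second derivative in $y$ is
\[
-\frac v\beta+\frac{(\omega+\beta)v}{(\omega+\beta+v)^2}-\frac{2\omega v}{(\omega+v)^2}.
\]
The middle term is at most $\omega v/(\omega+v)^2+v/\beta$. Hence $\varphi_a$ is log-concave.

\emph{Case 3.} Here $\varphi_1$ need not be log-concave. Scale so that $\bar\gamma=1$. Then $G_0(x)=e^{-x}$ and $G_1(x)=e^{-x}\phi(x)$, where $\phi(x)=\E e^{-xJ_1}$ is nonincreasing. The densities are $e^{-x}\chi_a(x)$, with
\[
\chi_0=1,\qquad \chi_1(x)=\E\big[(1+J_1)e^{-xJ_1}\big].
\]
Both $\chi_a$ are positive and nonincreasing on $(0,\infty)$.

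For $\nn\neq\mathbf0$, let $L_\nn(x)$ be the integral over $[0,x]$ of the convolution of $n_0$ copies of $\chi_0$ and $n_1$ copies of $\chi_1$. The exponential factors in $d_a(\nn)$ combine into $e^{-R}$. Therefore
\[
d_1(\nn)/d_0(\nn)=\E\,\phi(R-S),
\]
where $S$ has distribution function $L_\nn(x)/L_\nn(R)$ on $[0,R]$. For $\nn=\mathbf0$ the same holds with $S=0$.

The function $\Lambda_a(x)=\int_0^x\chi_a$ is concave and strictly increasing, so its inverse is convex. Let $a_1,a_2,\dots$ list the modes counted by $\nn$. By a change of variables, $L_\nn(x)$ is the volume of the section at $x$ of the convex set
\[
\Big\{(z,x):\ 0\leq z_j<\Lambda_{a_j}(\infty),\ \sum_j\Lambda_{a_j}^{-1}(z_j)\leq x\Big\}.
\]
Hence $L_\nn$ is log-concave, and
\[
\frac{L_{\nn+\mathbf 1_a}(x)}{L_\nn(x)}=\int_0^\infty\chi_a(z)\frac{L_\nn(x-z)}{L_\nn(x)}\,dz
\]
is nondecreasing in $x$. One more transmission thus makes $S$ stochastically larger. Since $\phi(R-S)$ is nondecreasing in $S$, the ratio $d_1/d_0$ cannot decrease.

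\emph{No combining.} Given $\bar\gamma$, the success probabilities are $q_0=e^{-R/\bar\gamma}$ and $q_1=q_0\,\E e^{-RJ_1/\bar\gamma}$. The functions $q_0$, $q_1$ and $q_1/q_0$ are nondecreasing in $\bar\gamma$. The ratio $d_1/d_0$ is the average of $q_1/q_0$ over $\bar\gamma$ with weights $(1-q_0)^{n_0}(1-q_1)^{n_1}q_0$. One more transmission multiplies the weights by a nonincreasing function, so the ratio cannot increase.
\end{IEEEproof}

\begin{thebibliography}{16}

\bibitem{lmz}
M.~Levorato, U.~Mitra, and M.~Zorzi, ``Cognitive interference management in retransmission-based wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~5, 2012, arXiv:1004.0542.

\bibitem{fbic}
N.~Michelusi, P.~Popovski, O.~Simeone, M.~Levorato, and M.~Zorzi, ``Cognitive access policies under a primary ARQ process via forward-backward interference cancellation,'' arXiv:1302.1079, 2013.

\bibitem{chain}
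N.~Michelusi, P.~Popovski, and M.~Zorzi, ``Cognitive access-transmission policies under a primary ARQ process via chain decoding,'' arXiv:1509.08018, 2015.

\bibitem{chain2}
N.~Michelusi, ``Optimal spectrum sharing with ARQ based legacy users via chain decoding,'' arXiv:1801.07877, 2018.

\bibitem{joda}
R.~Joda and M.~Zorzi, ``Access policy design for cognitive secondary users under a primary type-I HARQ process,'' arXiv:1410.4155, 2014.

\bibitem{tajan}
R.~Tajan, C.~Poulliat, and I.~Fijalkow, ``Secondary resource allocation for opportunistic spectrum sharing with IR-HARQ based primary users,'' arXiv:1212.2752, 2012.

\bibitem{naware}
V.~Naware, G.~Mergen, and L.~Tong, ``Stability and delay of finite-user slotted ALOHA with multipacket reception,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~7, 2005.

\bibitem{kompella}
S.~Kompella and A.~Ephremides, ``Stable throughput regions in wireless networks,'' \emph{Found. Trends Netw.}, vol.~7, no.~4, pp.~235--338, 2012.

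\bibitem{puterman}
M.~L. Puterman, \emph{Markov Decision Processes: Discrete Stochastic Dynamic Programming}. Wiley, 1994.

\bibitem{giov}
A.~Giovanidis, G.~Wunder, and J.~B\"uhler, ``Optimal control of a single queue with retransmissions: Delay-dropping tradeoffs,'' arXiv:0902.3979, 2009.

\bibitem{miyazawa}
M.~Miyazawa, ``Complementary generating functions for the $M^X/GI/1/k$ and $GI/M^Y/1/k$ queues and their application to the comparison of loss probabilities,'' \emph{J. Appl. Probab.}, vol.~27, 1990.

\bibitem{mitten}
L.~G. Mitten, ``An analytic solution to the least cost testing sequence problem,'' \emph{J. Ind. Eng.}, vol.~11, 1960.

\bibitem{bmp}
R.~E. Barlow, A.~W. Marshall, and F.~Proschan, ``Properties of probability distributions with monotone hazard rate,'' \emph{Ann. Math. Statist.}, vol.~34, 1963.

\bibitem{ross}
K.~W. Ross, ``Randomized and past-dependent policies for Markov decision processes with multiple constraints,'' \emph{Oper. Res.}, vol.~37, no.~3, 1989.

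\bibitem{caire}
G.~Caire and D.~Tuninetti, ``The throughput of hybrid-ARQ protocols for the Gaussian collision channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~47, no.~5, 2001.

\bibitem{prekopa}
A.~Pr\'ekopa, ``On logarithmic concave measures and functions,'' \emph{Acta Sci. Math. (Szeged)}, vol.~34, 1973.

\end{thebibliography}

\end{document}
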